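# A short proof of the infrared bound for the non-backtracking lace expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzner and van der Hofstad proved a model-independent theorem that turns bounds on the non-backtracking lace expansion into an infrared bound with explicit constants. We give a short, self-contained proof with the same constants. The hard part is the estimate of weighted diagrams. We obtain it for all diagrams at once, from a positivity argument and one application of the quotient rule. The resulting numerical criterion is no more restrictive than the original one, after some slips in the latter are corrected.

## 1. Introduction

The main theorem of Fitzner and van der Hofstad [1, Theorem 2.10] derives an infrared bound from the non-backtracking lace expansion (NoBLE), provided three numerical inequalities hold. It is the model-independent part of their proofs of mean-field behaviour for nearest-neighbour percolation in $d\ge 11$ [2] and for lattice trees and animals [3].

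**Previous work.** The only proof I know is the original one, in Section 3 and Appendices B and C of [1], which adapts the method of Hara and Slade [4]. Simpler analyses in other settings are due to Slade [6], Liu and Slade [7], Handa, Kamijima and Sakai [8], and Duminil-Copin, Markar, Panis and Slade [9]. Blanc-Renaudie [10] gives a different criterion for percolation, with computable but uncomputed constants. None of these gives the explicit criterion of [1].

**What is new.** The main task is to bound the weighted diagrams $(|x|^2G)*G^{*n}*D^{*l}$. The proof in [1] expands $\Delta\hat G$ into eighteen terms and regroups them into five. It then treats the leading term separately for $n=0,1,2$. We make three changes.

1. We use positivity before taking Fourier transforms. This reduces every weighted diagram, for every $n\ge0$, to pointwise bounds on $\hat G-\hat H$ and $\Delta(\hat G-\hat H)$, where $H$ is a random-walk approximation of $G$.
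2. We bound $\Delta(\hat G-\hat H)$ by subtracting two instances of one identity.
3. We remove the auxiliary arguments. Continuity follows from dominated convergence, so the differential inequality assumed in [1] is not needed. The initial point needs no separate computation, and no matching with a non-backtracking walk is required.

The continuity method goes back to Slade [5]. The bootstrap functions, the random-walk approximation, the error integrals and the two elementary facts in Section 3.1 come from [1, 4]. Differentiating the difference from a random-walk function is also central in [6, 7]. No lemma from these papers is assumed.

**The statement being proved.** As printed, the condition $P(\gamma,\Gamma,z)$ of [1] includes the bootstrap bounds $f_i(z)\le\Gamma_i$, and Theorem 2.10 assumes it for all $z$. That literal statement follows, unchanged, from Step 1 and the last paragraph of Step 4 below.

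The intended theorem assumes only the numerical inequalities and deduces the bootstrap bounds. This stronger version is what we prove. For it, the printed condition on $\gamma_3$ must be corrected. Section 4 lists the corrections, and Section 5 shows that the stronger version is false with the uncorrected formula.

I do not revisit the model-dependent estimates or the computations of [2, 3], and I have not checked which version of the formula those computations implement. Two-part equation numbers such as (3.87) refer to [1].

## 2. The theorem

### Notation

Let $d\ge5$; the integrals in the criterion of [1] diverge otherwise. Let $D$ be the step distribution of simple random walk on $\mathbb Z^d$, let $\delta$ be the unit mass at $0$, and put $C=\sum_{j\ge0}D^{*j}$ and $w(x)=\|x\|_2^2$.

Write $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$, and let $\int$ denote the normalised integral over $[-\pi,\pi]^d$. *Symmetric* means invariant under permutations and sign changes of the coordinates. Put

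$$\hat D=\frac1d\sum_j\cos k_j,\qquad \hat C=\frac1{1-\hat D},\qquad s=|\nabla\hat D|^2,\qquad M=\hat D-2s\hat C .$$

Then $\Delta\hat D=-\hat D$. Also $s\hat C\le 2/d$, because $\sin^2t\le2(1-\cos t)$.

### Assumptions

For $z\in[z_I,z_c)$ we are given a symmetric function $G_z\ge0$ and numbers $\mu_z,\bar\mu_z\ge0$. The susceptibility $\chi(z)=\hat G_z(0)$ diverges as $z\uparrow z_c$, and $\chi(z_c)=\infty$.

**(A1)** Each $G_z(x)$ is continuous and nondecreasing in $z$, and $\|wG_z\|_1<\infty$. Both $\mu_z$ and $\bar\mu_z$ are continuous.

**(A2)** The NoBLE equation $(1-\hat F)\hat G_z=\hat\Phi$ holds, where

$$\hat\Phi=c+b\hat D+\hat R_\Phi,\qquad \hat F=c'+a\hat D+\hat R_F,\qquad \hat F(0)=\frac{2d\mu_z(1+\psi_z)}{1+\mu_z+\pi_z}.$$

The real numbers $a,b,c,c',\psi_z,\pi_z$ and the real symmetric functions $R_\Phi,R_F$ depend on $z$.

Call $z$ **good** if

$$\begin{gathered}
\bar\mu_z\le\beta_\mu\mu_z,\qquad -1-\mu_z<\pi_z\le\beta_\Pi,\qquad \psi_z\ge-\beta_\Psi,\\
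a_-\le a\le a_+,\qquad |b|\le b_+,\qquad c_-\le c\le c_+,\\
\|R_\Phi\|_1\le\beta_0,\qquad \|wR_\Phi\|_1\le\beta_\Phi,\qquad \|wR_F\|_1\le\beta_F,\\
\hat R_F(0)-\hat R_F\ge-\beta_-(1-\hat D).
\end{gathered}$$

The constants here are nonnegative, with $\beta_\Psi<\frac{2d-1}{2d}$, $\beta_-<a_-$ and $b_++\beta_0<c_-$. As in [1], one set of constants may be used at $z_I$ and another on $(z_I,z_c)$. All formulas refer to the set in force. Put

$$\phi_\pm=c_\pm\pm(b_++\beta_0),\qquad K=\frac1{a_--\beta_-},\qquad \theta=K\phi_+ .$$

Fix a finite set $\mathcal S$ of triples $(n,l,X)$, with integers $n,l\ge0$ and $X\subseteq\mathbb Z^d$. Fix positive constants $c_\mu$ and $c_{n,l,X}$, and numbers $\gamma_i<\Gamma_i$ for $i=1,2,3$. The bootstrap functions are

$$f_1=(2d-1)\max\{\bar\mu_z,c_\mu\mu_z\},\qquad f_2=\frac{2d-1}{2d-2}\sup_k\,(1-\hat D)|\hat G_z|,$$

$$f_3=\max_{(n,l,X)\in\mathcal S}\ \sup_{x\in X}\ \frac{\big((wG_z)*G_z^{*n}*D^{*l}\big)(x)}{c_{n,l,X}}.$$

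**(A3)** The point $z_I$ is good, and so is every $z$ with $f_i(z)\le\Gamma_i$ for $i=1,2,3$.

**(A4)** If every $z\in[z_I,z_c)$ is good, then $\hat G_z(k)\to\hat G_{z_c}(k)$ as $z\uparrow z_c$, for $k\ne0$.

### The numerical criterion

The following expressions are arranged to match the criterion of [1]. Put

$$\kappa=\frac{c_++b_+}{a_-},\qquad L=\frac{(c_+\delta+b_+D)*C}{a_-},\qquad \eta=\max_\pm|a_\pm-1|.$$

Define the following functions of $k$, with $\varepsilon_0=0$:

$$\begin{gathered}
p=c_++b_+|\hat D|,\qquad u=b_++a_+\theta\hat C,\qquad v=\beta_\Phi+\beta_F\theta\hat C,\\
q_0=\frac1{1-\hat F(0)+a(1-\hat D)},\qquad M^*=\hat D-2sq_0,\\
\varepsilon_n=\frac{\beta_0+\beta_F\theta}{a_-}\sum_{j=0}^{n-1}\theta^j\Big(\frac p{a_-}\Big)^{n-1-j},\\
V=\beta_FK\hat C\Big[\frac{b_+}{a_-}+p\Big(K+\frac1{a_-}\Big)\hat C\Big]+a_+\beta_0K^2\hat C^2,\\
Y=\beta_F\Big(\frac{b_+}{a_-}+\theta\hat C\Big)+\eta u,\qquad Y'=(a_++\beta_F)v+\beta_Fu,\\
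E=V|M^*|+K\hat Cv+2sK^2\hat C^2(Y+Y').
\end{gathered}$$

Let $\hat D^{(x)}(k)$ be the average of $e^{ik\cdot y}$ over all signed permutations $y$ of $x$. Write $\langle f\rangle_{l,x}=\int f\,|\hat D|^l\,|\hat D^{(x)}|$, and set

$$B_{n,l}(x)=\kappa\big((wC)*L^{*n}*D^{*l}\big)(x)+\big\langle\kappa\varepsilon_n\hat C^{n+2}|M|+(\theta\hat C)^nE\big\rangle_{l,x}. \tag{1}$$

**(P)** At every good $z$,

$$\gamma_1\ge\max\{\beta_\mu,c_\mu\}\frac{1+\beta_\Pi}{1-\frac{2d}{2d-1}\beta_\Psi},\qquad \gamma_2\ge\frac{2d-1}{2d-2}\,\theta,\qquad \gamma_3\ge\max_{\mathcal S}\sup_{x\in X}\frac{B_{n,l}(x)}{c_{n,l,X}} .$$

As in [1], the function $M^*$ depends on $z$. To check (P) from the constants alone, use $|M^*|\le|\hat D|+2s\hat C/a_-$.

**Theorem.** *Assume (A1)–(A4) and (P). Then every $z\in[z_I,z_c)$ is good and satisfies $f_i(z)\le\gamma_i$ for $i=1,2,3$. For all $z\in[z_I,z_c]$, with $k\neq0$ if $z=z_c$,*

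$$\hat G_z(k)\,[1-\hat D(k)]\le\frac{2d-2}{2d-1}\gamma_2,\qquad \hat G_z(k)\le\frac{A}{\chi(z)^{-1}+1-\hat D(k)}, \tag{2}$$

*where $A=\phi_+/\min\{\phi_-,\,a_--\beta_-\}$.*

The bounds (2) and the constant $A$ are exactly those of [1, Theorem 2.10].

## 3. Proof

### 3.1 Two elementary facts

**Fact 1.** *If $R$ is symmetric and $\|wR\|_1\le\beta$, then*

$$|\Delta\hat R|\le\beta,\qquad|\nabla\hat R|\le\beta\sqrt s,\qquad|\hat R(0)-\hat R|\le\beta(1-\hat D).$$

*Proof.* The first bound holds because $-\Delta\hat R=\widehat{wR}$. By symmetry, $\hat R=\sum_xR(x)\prod_j\cos(k_jx_j)$ and $\sum_xx_j^2|R(x)|\le\beta/d$. Since $|\sin(k_jx_j)|\le|x_j||\sin k_j|$, we get $|\partial_j\hat R|\le\beta|\sin k_j|/d$. This gives the second bound. It also gives $|\frac{d}{dt}\hat R(tk)|\le-\beta\frac d{dt}\hat D(tk)$ for $0\le t\le1$, which integrates to the third. ∎

For $t>0$ let $C_t=\sum_{j\ge0}(1+t)^{-j-1}D^{*j}$. This function decays exponentially, $\hat C_t=(t+1-\hat D)^{-1}$, and $0\le C_t\uparrow C$ as $t\downarrow0$.

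**Fact 2.** *The function $wC$ is the inverse Fourier transform of the integrable function $\hat C^2M$.*

*Proof.* The transform of $wC_t$ is $-\Delta\hat C_t=\hat C_t^2(\hat D-2s\hat C_t)$. Its absolute value is at most $(1+4/d)\hat C^2$, which is integrable for $d\ge5$. Let $t\downarrow0$. ∎

### 3.2 Proof of the theorem

In Steps 1–3 we fix a good $z$ and show that $f_i(z)\le\gamma_i$. Write $G=G_z$ and $g=\hat G$.

**Step 1: the infrared bound and $f_2$.** We have $0<\phi_-\le\hat\Phi\le\phi_+$, so $m:=1-\hat F(0)=\hat\Phi(0)/\chi>0$. With $r=\hat R_F(0)-\hat R_F$,

$$1-\hat F=m+a(1-\hat D)+r\ \ge\ \frac{\phi_-}{\chi}+\frac{1-\hat D}{K}.$$

Since $g=\hat\Phi/(1-\hat F)$, this gives the second bound in (2). With $q=1/(1-\hat F)$, it also gives

$$0<q\le K\hat C,\qquad 0<g\le\theta\hat C. \tag{3}$$

By (P), the first bound in (2) holds and $f_2(z)\le\gamma_2$.

**Step 2: $f_1$.** The inequality $\hat F(0)<1$ reads $2d\mu_z(1+\psi_z)<1+\mu_z+\pi_z$. Hence

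$$\mu_z(2d-1-2d\beta_\Psi)<1+\beta_\Pi .$$

Together with $\bar\mu_z\le\beta_\mu\mu_z$ and (P), this gives $f_1(z)\le\gamma_1$.

**Step 3: $f_3$.** We compare $G$ with

$$H=a^{-1}(c\delta+bD)*C_{m/a},\qquad h:=\hat H=(c+b\hat D)\,q_0 .$$

*(a) Reduction by positivity.* Clearly $|H|\le L$. Since $D*C=C-\delta$ and $w(0)=0$, we have $wL=\kappa\,wC$. Therefore

$$wG\le\kappa\,wC+w(G-H),\qquad G^{*n}\le L^{*n}+(G^{*n}-H^{*n}).$$

Convolve the first inequality with $G^{*n}\ge0$. Then apply the second, using $wC\ge0$:

$$(wG)*G^{*n}\le\kappa(wC)*L^{*n}+\Big[\kappa(wC)*(G^{*n}-H^{*n})+\big(w(G-H)\big)*G^{*n}\Big].$$

By Fact 2, the bracket is the inverse transform of the symmetric integrable function

$$\xi=\kappa\hat C^2M\,(g^n-h^n)-g^n\,\Delta(g-h).$$

Convolve with $D^{*l}$ and evaluate at $x$. By symmetry the bracket contributes $\int\xi\hat D^l\hat D^{(x)}$, which is at most $\langle|\xi|\rangle_{l,x}$. In view of (1), (3) and (P), the bound $f_3(z)\le\gamma_3$ follows once we prove

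$$|g^n-h^n|\le\varepsilon_n\hat C^n,\qquad|\Delta(g-h)|\le E. \tag{4}$$

*(b) The first bound in (4).* Since $m>0$, $c>|b|$ and $1/a_-\le K$,

$$0<q_0\le\hat C/a\le K\hat C,\qquad 0<h\le p\hat C/a_-\le\theta\hat C. \tag{5}$$

From $1/q=1/q_0+r$ we get $q-q_0=-rqq_0$ and $g-h=q_0(\hat R_\Phi-rg)$. Fact 1 gives $|r|\le\beta_F(1-\hat D)$. Hence

$$|q-q_0|\le\frac{\beta_FK}{a}\hat C,\qquad |g-h|\le\frac{\beta_0+\beta_F\theta}{a_-}\hat C. \tag{6}$$

Now use $g^n-h^n=(g-h)\sum_{j<n}g^jh^{n-1-j}$, together with (3) and (5).

*(c) The second bound in (4).* Differentiating $(1-\hat F)g=\hat\Phi$ twice gives

$$\Delta g=q\,(\Delta\hat\Phi+g\Delta\hat F)+2q^2\,\nabla\hat F\cdot(\nabla\hat\Phi+g\nabla\hat F).$$

Insert (A2) and put $N=(b+ag)q$. Then

$$\Delta g=-N(\hat D-2asq)+Z, \tag{7}$$

where $Z$ contains the terms in which a remainder is differentiated:

$$Z=q(\Delta\hat R_\Phi+g\Delta\hat R_F)+2q^2\big[\nabla\hat F\cdot(\nabla\hat R_\Phi+g\nabla\hat R_F)+(b+ag)\nabla\hat R_F\cdot\nabla\hat D\big].$$

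Fact 1 and (3) give $|Z|\le K\hat Cv+2sK^2\hat C^2Y'$.

The function $h$ has the same form as $g$, without remainders. So it satisfies (7) with $q_0$ and $N_0=(b+ah)q_0$ in place of $q$ and $N$, and with $Z=0$. Subtract the two identities and write $a=1+(a-1)$:

$$\Delta(g-h)=-(N-N_0)M^*+2s\big[N(q-q_0)+(a-1)(Nq-N_0q_0)\big]+Z. \tag{8}$$

By the definitions of $N$ and $N_0$,

$$\begin{aligned}
N-N_0&=(q-q_0)\big[b+a(c+b\hat D)(q+q_0)\big]+a\hat R_\Phi q^2,\\
Nq-N_0q_0&=b(q^2-q_0^2)+a(gq^2-hq_0^2).
\end{aligned}$$

Apply (3), (5) and (6). In the second line, use that two numbers in $[0,T]$ differ by at most $T$. This gives

$$|N-N_0|\le V,\qquad |Nq-N_0q_0|\le K^2\hat C^2u,\qquad |N(q-q_0)|\le K^2\hat C^2\beta_F\Big(\frac{b_+}{a_-}+\theta\hat C\Big).$$

So the square bracket in (8) is at most $K^2\hat C^2Y$ in absolute value, and $|\Delta(g-h)|\le E$. This proves (4).

**Step 4: every $z$ is good.** For $z\le z'<z_c$ we have $0\le G_z\le G_{z'}$. By (A1) and dominated convergence, $z\mapsto G_z$ and $z\mapsto wG_z$ are continuous in $\ell^1$. Convolution is continuous on $\ell^1$, and $\|f\|_1$ bounds both $\sup|f|$ and $\sup|\hat f|$. Hence $f_2$ and $f_3$ are continuous, and so is $f_1$ by (A1).

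The set of $z\in[z_I,z_c)$ with $f_i(z)\le\Gamma_i$ for all $i$ is therefore relatively closed. By (A3) and Steps 1–3, it contains $z_I$, and $f_i\le\gamma_i<\Gamma_i$ at each of its points. So it is also relatively open, and it is the whole interval. Thus every $z<z_c$ is good.

Step 1 now gives (2) for all $z\in[z_I,z_c)$. By (A4), letting $z\uparrow z_c$ gives (2) at $z_c$. ∎

## 4. The hypotheses of [1] imply ours

The proof is complete. This section translates the hypotheses of [1] into ours.

### The assumptions

Our $a,b,c$ are $\alpha_{F,z},\alpha_{\Phi,z},c_{\Phi,z}$ in [1]. Our $\beta_0,\beta_\Phi,\beta_F,\beta_-$ are $\beta_{R,\Phi},\beta_{\Delta R,\Phi},\beta_{\Delta R,F},\underline\beta_{\Delta R,F}$. Assumptions 2.3 and 2.4 give (A1), Assumptions 2.2 and 2.7 give (A3), and Assumption 2.8 gives (A4).

For (A2), put $\psi_z=\hat\Psi^\iota_z(0)$ and $\pi_z=\sum_{\iota'}\hat\Pi_z^{\iota,\iota'}(0)$. These do not depend on $\iota$, by Assumption 2.6. The definition of $\hat F$ in [1] then reads

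$$\hat F(0)=\mu_z(1+\psi_z)\,\mathbf 1^T[\mathbf I+\mu_z\mathbf J+\hat{\mathbf\Pi}_z(0)]^{-1}\mathbf 1 ,$$

where $\mathbf J$ is a $2d\times 2d$ permutation matrix. The matrix in brackets has all row sums equal to $1+\mu_z+\pi_z$, which gives the formula in (A2).

Three sign conditions that we state are tacit in [1] and are used in its proof: $G_z\ge0$, $\beta_\Psi<\frac{2d-1}{2d}$ and $\pi_z>-1-\mu_z$. The last follows from the bound $\|(\mathbf I+\mu_z\mathbf J)^{-1}\hat{\mathbf\Pi}_z(0)\|_\infty<1$, applied to $\mathbf 1$. This is the bound by which [1, Section 4.3] justifies the matrix inverse.

### The criterion

Our conditions on $\gamma_1$ and $\gamma_2$ are contained in [1, Definition 2.9]. The condition (3.87) on $\gamma_3$ has the same form as ours, for $n\le2$. In place of $B_{n,l}(x)$ it has the sum of (3.71), (3.74), (3.77), (3.78) and (3.86).

Definition 2.9 also imposes an initial condition (3.31), which we do not need. If one prefers to impose (3.87) only for $z>z_I$, then $f_3(z_I)\le\gamma_3$ follows at once from (3.31) and Assumption 2.2, and Step 4 is unchanged.

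Put $\Gamma'=\frac{2d-2}{2d-1}\Gamma_2$. We read (3.87) with the following corrections.

1. In (3.70), $\beta_\Phi$ should be $\beta_F$, as in the bound (3.51) from which it is derived. The undefined $\overline\beta_{\alpha,\Phi}$ in (3.68) is $b_+$.
2. In the last term of (3.74), $\beta_\Phi$ should be $(\Gamma')^n\beta_0$. The factor being bounded is $\hat R_\Phi\hat G^n$; see (3.53).
3. The integrand of (3.78) lacks a factor $(\Gamma')^n\hat C$. It comes from the bounds (3.46) and (3.47) on $1/(1-\hat F)$ and $\hat G$.
4. The first equality in (3.59) presupposes $a=1$, since $-\Delta q_0=aq_0^2(\hat D-2asq_0)$. If $a_-\ge1$ we change nothing. If $a_-<1$ we multiply the $\mathcal J$- and $I$-terms of (3.71) by $1/a_-$.

**Proposition.** *Suppose the condition on $\gamma_2$ holds. For $n=0,1,2$, the quantity $B_{n,l}(x)$ is at most the corrected sum in (3.87).*

*Proof.* We have $\theta\le\Gamma'$, and (1) increases with $\theta$. So replace $\theta$ by $\Gamma'$, and drop the subscripts on $\langle\cdot\rangle$. The quantities used in [1] are

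$$K_{j,l}=\langle\hat C^j\rangle,\quad T_{j,l}=\langle\hat C^j|M|\rangle,\quad T^*_{j,l}=\langle\hat C^j|M^*|\rangle,\quad U_{j,l}=\langle\hat C^js\rangle,$$

together with $I_{j,l}=C^{*j}*D^{*l}$ and $\mathcal J_{j,l}=(wC)*I_{j,l}$. A factor $|\hat D|$ inside $\langle\cdot\rangle$ raises $l$ by one.

*The term containing $E$.* Apply $\langle(\theta\hat C)^n\,\cdot\,\rangle$ to

$$V|M^*|,\qquad 2sK^2\hat C^2Y,\qquad K\hat Cv,\qquad 2sK^2\hat C^2Y' .$$

The results are exactly the corrected (3.74), (3.77), (3.78) and (3.86).

*The term containing $\varepsilon_n$.* The $T$-terms of (3.71) sum to $\langle a_-^{-1}(p\hat C+b_+)\,\varepsilon_n\hat C^{n+1}|M|\rangle$. This dominates our term, because $\hat C\le1+|\hat D|\hat C$ implies $\kappa\hat C\le(p\hat C+b_+)/a_-$.

*The first term of (1), for $n=1,2$.* The printed $\mathcal J$-terms of (3.71) are the expansion of

$$a_-^{-n}\,(wC)*(c_+\delta+b_+D)^{*n}*C^{*(n-1)}*\big[(c_+\delta+b_+D)*C+b_+\delta\big]*D^{*l}.$$

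The bracket equals $(c_++b_+)C$, so this is $a_-$ times our term. That suffices, using correction 4 when $a_-<1$.

*The first term of (1), for $n=0$.* Put $t=1/a_-$, so that our term is $t(c_++b_+)\mathcal J_{0,l}$. The printed (3.71) is

$$\Sigma=c_+\mathcal J_{0,l}+b_+\big(\mathcal J_{0,l+1}+tI_{1,l+1}+t^2I'\big),\qquad I'(x)=\frac1{2d^2}\sum_{|e|=1}I_{2,l}(x+2e).$$

Fact 2 and the identity $2s=(1-\hat D(2k))/d$ give

$$\mathcal J_{0,l}-\mathcal J_{0,l+1}=I_{1,l+1}+I'-I_{2,l}/d\le I_{1,l+1}+I' .$$

Thus $\Sigma\ge(c_++b_+\min\{1,t^2\})\mathcal J_{0,l}$. For $t>1$, correction 4 finishes the proof. For $t\le1$, use

$$c_++b_+t^2-t(c_++b_+)=(1-t)(c_+-tb_+)\ge0. \qquad∎$$

## 5. The printed formula cannot be used uncorrected

This example is not needed for the proof. It shows that the intended theorem is false with (3.87) exactly as printed, because of slip 2.

Let $G^{\rm NB}_z$ be the two-point function of non-backtracking walk. It has $z_c=1/(2d-1)$ and $G^{\rm NB}_{z_c}=\frac{2d-2}{2d-1}C$. Put $G_z=\lambda(z)G_z^{\rm NB}$, where $\lambda$ is smooth and nondecreasing, $\lambda=1$ on $[0,z_I]$, and $\lambda(z_c)=10$. The NoBLE equations hold with $\mu_z=\bar\mu_z=z$, $\Xi_z=(\lambda-1)\delta$ and all other coefficients zero. We may take

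$$c=1,\qquad b=0,\qquad R_\Phi=(\lambda-1)\delta,\qquad R_F=0,\qquad a=\frac{2dz}{1-z^2}.$$

Let $\mathcal S=\{(0,0,\{e_1\})\}$ with normalising constant $C(e_1)$, so that $f_3=G_z(e_1)/C(e_1)$. Take $\gamma=(2,2,1.2)$, $\Gamma=(3,3,1.3)$ and $\beta_\mu=c_\mu=3/2$.

For $d$ large and $z_I$ close to $z_c$, we have $G_z^{\rm NB}(e_1)\ge0.9\,C(e_1)$ and $1\le a\le\frac{2d-1}{2d-2}$ on $[z_I,z_c)$. Then $f_3\le\Gamma_3$ forces $\lambda<3/2$. So the assumptions of [1] hold with $c_\pm=a_-=1$, $a_+=\frac{2d-1}{2d-2}$, $\beta_0=1/2$, and all remaining constants arbitrarily small.

The conditions on $\gamma_1$ and $\gamma_2$ hold, and the right side of (3.31) is below $1$. For $n=0$ the printed (3.87) does not contain $\beta_0$. Up to arbitrarily small terms it equals

$$1+\frac{2\Gamma'a_+\eta\,U_{3,0}(e_1)}{C(e_1)}=1+O(1/d).$$

Here we used $\eta=1/(2d-2)$, $C(e_1)\ge1/(2d)$, $U_{3,0}\le\frac2d\int\hat C^2$, and the standard fact that $\int\hat C^2$ stays bounded as $d\to\infty$.

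So all the printed numerical inequalities hold for large $d$. However, $\frac{2d-1}{2d-2}\hat G_z(k)(1-\hat D(k))\to10>\gamma_2$ as $z\uparrow z_c$ for $k\ne0$, so (2) fails.

## References

[1] R. Fitzner and R. van der Hofstad, *Generalized approach to the non-backtracking lace expansion*, Probab. Theory Related Fields 169 (2017), 1041–1119. arXiv:1506.07969.

[2] R. Fitzner and R. van der Hofstad, *Mean-field behavior for nearest-neighbor percolation in $d>10$*, Electron. J. Probab. 22 (2017), no. 43.

[3] R. Fitzner and R. van der Hofstad, *NoBLE for lattice trees and lattice animals*, arXiv:1905.02785.

[4] T. Hara and G. Slade, *The lace expansion for self-avoiding walk in five or more dimensions*, Rev. Math. Phys. 4 (1992), 235–327.

[5] G. Slade, *The diffusion of self-avoiding random walk in high dimensions*, Comm. Math. Phys. 110 (1987), 661–683.

[6] G. Slade, *A simple convergence proof for the lace expansion*, arXiv:2006.11241.

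[7] Y. Liu and G. Slade, *Gaussian deconvolution and the lace expansion*, arXiv:2310.07635.

[8] S. Handa, Y. Kamijima and A. Sakai, *A survey on the lace expansion for the nearest-neighbor models on the BCC lattice*, arXiv:1712.05573.

[9] H. Duminil-Copin, A. Markar, R. Panis and G. Slade, *A random walk approach to high-dimensional critical phenomena*, arXiv:2605.21438.

[10] A. Blanc-Renaudie, *Markovian renormalisation for percolation in high-dimension: Semi-decidability of mean field behavior*, arXiv:2609.20764.
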